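\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}

\title{Spectral stability of higher order elliptic operators by averaging translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:}
We give a short proof of a theorem of Burenkov and Lamberti: the Dirichlet and Neumann eigenvalues of a uniformly elliptic operator of order $2m$ are Lipschitz functions of the underlying open set, with respect to the atlas distance between open sets with continuous boundaries. Test functions are carried from one set to the other by a convex combination of finitely many translations, and one computation covers both boundary conditions. No diffeomorphisms, auxiliary boundary charts or topological degree are needed.

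\section{Introduction}

This paper concerns the eigenvalues $\lambda_1[\Omega]\le\lambda_2[\Omega]\le\dots$ of the operator
\begin{equation}
\label{operator}
Hu=(-1)^m\sum_{|\alpha|=|\beta|=m}D^{\alpha}\bigl(A_{\alpha\beta}(x)D^{\beta}u\bigr)
\end{equation}
on a bounded open set $\Omega\subset\R^N$, under Dirichlet or Neumann boundary conditions. The operator is uniformly elliptic and has Lipschitz coefficients. The set $\Omega$ varies in the class $C(\A)$ of open sets which are subgraphs of continuous functions in the charts of a fixed atlas $\A$. Arbitrarily sharp cusps are allowed, so Sobolev extension operators are not available. The atlas distance $d_{\A}$ between two such sets is the largest uniform distance between the corresponding functions.

The main theorem of Burenkov and Lamberti \cite[Theorems 5.12 and 6.25]{bl} says that, for either boundary condition,
\begin{equation}
\label{mainintro}
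|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le c_n\,d_{\A}(\Omega_1,\Omega_2)
\end{equation}
whenever $\Omega_1,\Omega_2\in C(\A)$ are close enough. We prove this in Theorem~\ref{main}, under the same hypotheses and with $c_n$ depending on the same parameters. Their estimate in terms of the lower Hausdorff-Pompeiu deviation follows as Corollary~\ref{hp}.

Let $\xi_j$ be the vertical direction of the $j$th chart, let $\{\psi_j\}$ be a partition of unity, and put $\epsilon=d_{\A}(\Omega_1,\Omega_2)$. To a test function $u$ on $\Omega_1$ we associate the test function
\begin{equation}
\label{Tintro}
Tu(x)=\sum_j\psi_j(x)\,u(x\pm\epsilon\xi_j)
\end{equation}
on $\Omega_2$, with the plus sign for Dirichlet conditions and the minus sign for Neumann conditions. Derivatives falling on the $\psi_j$ cancel up to $O(\epsilon)$, because $\sum_j\psi_j=1$. Convexity then shows that $T$ raises the energy by at most $O(\epsilon)$. A one-dimensional inequality shows that $T$ lowers the $L^2$ norm by at most $O(\epsilon)$, and the Min-Max Principle gives (\ref{mainintro}).

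The proof in \cite{bl}, the only one we know of in this generality, uses instead the diffeomorphism $\Phi_\epsilon(x)=x-\epsilon\sum_j\psi_j(x)\xi_j$ of Burenkov and Davies \cite{bd}. It requires a stability theorem for $C^m$ changes of variables \cite[Section 4]{bl} and a lemma locating $\Phi_\epsilon(\Omega)$. The hardest step, needed for Neumann conditions, is to cover $\Omega\setminus\Phi_\epsilon(\Omega)$ by thin patches \cite[Lemma 6.13]{bl}. That step introduces new coordinates on every intersection of charts, takes from \cite{bd} the partial Lipschitz regularity of the boundary in those coordinates, and ends with a degree argument. Averaging the values of $u$, rather than its arguments, removes all these steps. The only set which has to be thin is now $\Omega_1\setminus\Omega_2$, and it is thin by the definition of $d_{\A}$.

The ingredients have precedents. Gluing local translates is the classical way of approximating Sobolev functions on sets with continuous boundaries \cite[Chapter 3]{af}. Savar\'e \cite{sa} combined localized translations with convexity of the energy to prove regularity in Lipschitz domains. For second order Dirichlet problems, Savar\'e and Schimperna \cite{ss} used glued translates to estimate the effect of a domain perturbation, and Stepin and Tsylin \cite{st} extended their method to continuous boundaries, obtaining eigenvalue estimates. In the Dirichlet case, extension by zero allows each translate to be compared with $u$ itself. For Neumann conditions this comparison is meaningless on $\Omega_2\setminus\Omega_1$. The observation added here is that it suffices to compare the translates with one another, through the point $x-\epsilon\xi_j-\epsilon\xi_k$. From the work of Burenkov and Lamberti we retain the use of a one-dimensional inequality, as in \cite[Lemma 6.2]{bl}, and the final min-max step, which is their transition operator argument \cite{bl07}. Both are proved below.

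Section~\ref{sec2} fixes the notation and states the textbook facts that we use. Section~\ref{sec3} describes the class $C(\A)$ and proves the uniform bounds needed on it. Section~\ref{sec4} contains the proof of (\ref{mainintro}), and Section~\ref{sec5} treats the Hausdorff-Pompeiu deviation.

\section{Preliminaries and notation}
\label{sec2}

Let $N,m\in\N$. Functions are complex-valued. We write $\|f\|_E$ for the norm in $L^2(E)$, and
$$
\|u\|_{m,\Omega}=\sum_{|\alpha|\le m}\|D^\alpha u\|_\Omega,\qquad \nabla^mu=(D^\alpha u)_{|\alpha|=m}.
$$

We need two standard inequalities. First, let $G\subset\R^N$ be open, $f\in W^{1,2}(G)$ and $h\in\R^N$. If $E$ is measurable and the segment $[x,x+h]$ lies in $G$ for every $x\in E$, then
\begin{equation}
\label{shift}
\|f(\cdot+h)-f\|_E\le |h|\,\|\nabla f\|_G .
\end{equation}
For smooth $f$ this follows from $f(x+h)-f(x)=\int_0^1h\cdot\nabla f(x+th)\,dt$, and $C^\infty(G)\cap W^{1,2}(G)$ is dense in $W^{1,2}(G)$ for every open $G$. Second, on a bounded open cuboid $K$,
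\begin{equation}
\label{cuboid}
\|u\|_{m,K}\le c(K,m)\bigl(\|u\|_K+\|\nabla^mu\|_K\bigr),\qquad u\in W^{m,2}(K);
\end{equation}
see \cite[Theorem 5.2]{af}.

The coefficients $A_{\alpha\beta}=A_{\beta\alpha}$ are real and bounded, and for some $\theta>0$
\begin{equation}
\label{ell}
q(x,\zeta):=\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}(x)\zeta_\alpha\bar\zeta_\beta\ge\theta|\zeta|^2 .
\end{equation}
By symmetry, it makes no difference whether (\ref{ell}) is required for real or for complex vectors $\zeta$. Being a non-negative quadratic form, $q(x,\cdot)$ is convex. Put
$$
Q_\Omega(u)=\int_\Omega q(x,\nabla^mu)\,dx .
$$
Let $\V(\Omega)=W^{m,2}_0(\Omega)$ in the Dirichlet case and $\V(\Omega)=W^{m,2}(\Omega)$ in the Neumann case. The operator (\ref{operator}) is understood as the self-adjoint operator in $L^2(\Omega)$ associated with the form $Q_\Omega$ on $\V(\Omega)$. For a bounded open set with a continuous boundary, the embedding $\V(\Omega)\subset L^2(\Omega)$ is compact \cite[Theorem 8, p.~169]{bu}. The spectrum is therefore discrete, and the Min-Max Principle \cite[Section 4.5]{da} reads
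\begin{equation}
\label{minmax}
\lambda_n[\Omega]=\min_{\substack{\mathcal{L}\subset\V(\Omega)\\ \dim\mathcal{L}=n}}\ \max_{\substack{u\in\mathcal{L}\\ u\ne0}}\frac{Q_\Omega(u)}{\|u\|_\Omega^2}.
\end{equation}

\section{Open sets with continuous boundaries}
\label{sec3}

For $V\subset\R^N$ let $V_\delta=\{x\in V:\ d(x,\partial V)>\delta\}$. The following notions are those of \cite[Definitions 3.1 and 5.1]{bl}.

\begin{defn}
\label{class}
An atlas $\A$ consists of a number $\rho>0$, integers $1\le s'\le s$, bounded open cuboids $V_1,\dots,V_s$ and rotations $r_1,\dots,r_s$ such that $r_j(V_j)=W_j\times\,]a_j,b_j[$, where $W_j\subset\R^{N-1}$ is a product of open intervals. An open set $\Omega$ belongs to $C(\A)$ if:
\begin{itemize}
\item[(i)] the sets $(V_j)_\rho$ cover $\Omega$, and each of them meets $\Omega$;
\item[(ii)] for every $j$ there is a continuous function $g_j$ on $\overline W_j$ with
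$$
r_j(\Omega\cap V_j)=\{(\bar x,x_N):\ \bar x\in W_j,\ a_j<x_N<g_j(\bar x)\};
$$
\item[(iii)] $a_j+\rho\le g_j\le b_j-\rho$ for $j\le s'$, and $g_j\equiv b_j$ for $j>s'$.
\end{itemize}
If $\Omega_1,\Omega_2\in C(\A)$ are described by $g_{1j},g_{2j}$, their atlas distance is
$$
d_{\A}(\Omega_1,\Omega_2)=\max_{j}\,\sup_{W_j}|g_{1j}-g_{2j}| .
$$
\end{defn}

From now on we fix $\A$, and assume that the coefficients are defined on $\bigcup_jV_j$, satisfy (\ref{ell}) there, and have $C^{0,1}$ norms at most $L$. The letter $c$ denotes positive constants depending only on $N,\A,m,L,\theta$. We set
$$
\xi_j=r_j^{-1}(0,\dots,0,1),\qquad K_j=r_j^{-1}\bigl(W_j\times\,]a_j,a_j+\rho[\,\bigr).
$$
The cuboid $K_j$ is contained in $\Omega\cap V_j$ for every $\Omega\in C(\A)$.

\begin{lem}
\label{lines}
Let $\Omega\in C(\A)$, and let $E\subset\Omega\cap V_j$ be a measurable set which meets each line parallel to $\xi_j$ in a set of length at most $\ell$. Then
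\begin{equation}
\label{lines1}
\|f\|_E^2\le\ell\,\|f\|_\Omega\bigl(\rho^{-1}\|f\|_{K_j}+2\|\nabla f\|_\Omega\bigr),\qquad f\in W^{1,2}(\Omega).
\end{equation}
\end{lem}

{\bf Proof.} A line through $V_j$ parallel to $\xi_j$ meets $\Omega\cap V_j$ in an interval $I$, and meets $K_j$ in a subinterval $I_0$ of length $\rho$. For almost every such line $f$ is absolutely continuous on $I$, so that
$$
|f(x)|^2\le|f(y)|^2+2\int_I|f|\,|\nabla f|,\qquad x,y\in I .
$$
Average over $y\in I_0$, integrate over $x\in E\cap I$, and then integrate over the lines. By the Cauchy-Schwarz inequality,
$\|f\|_E^2\le\ell\,(\rho^{-1}\|f\|_{K_j}^2+2\|f\|_\Omega\|\nabla f\|_\Omega)$, which implies (\ref{lines1}). \hfill$\Box$\\

The next two bounds are well known. We include the proofs for completeness.

\begin{lem}
\label{uniform}
For all $\Omega\in C(\A)$ and $u\in W^{m,2}(\Omega)$,
\begin{equation}
\label{coercive}
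\|u\|_{m,\Omega}^2\le c\,\bigl(\|u\|_\Omega^2+Q_\Omega(u)\bigr).
\end{equation}
Moreover $\lambda_n[\Omega]\le\Lambda_n$, where $\Lambda_n$ depends only on $n,N,\A,m,L$.
\end{lem}

{\bf Proof.} Take $E=\Omega\cap V_j$ and $\ell=b_j-a_j$ in (\ref{lines1}), sum over $j$ and cancel $\|f\|_\Omega$. This gives $\|f\|_\Omega\le c\,(\sum_j\|f\|_{K_j}+\|\nabla f\|_\Omega)$. Applying this to the derivatives of $u$ of orders $m-1,\dots,0$ in turn, we get
$$
\|u\|_{m,\Omega}\le c\,\Bigl(\sum_j\|u\|_{m,K_j}+\|\nabla^mu\|_\Omega\Bigr).
$$
Now (\ref{coercive}) follows from (\ref{cuboid}) and (\ref{ell}). For the last assertion, use in (\ref{minmax}) a fixed $n$-dimensional subspace of $C_c^\infty(K_1)$. \hfill$\Box$

\section{Estimates for Dirichlet and Neumann eigenvalues via the atlas distance}
\label{sec4}

Let $U_j=(V_j)_{\rho/2}$. Choose functions $\psi_j\in C_c^\infty(U_j)$, depending only on $\A$, such that $0\le\psi_j\le1$ and $\sum_j\psi_j=1$ on $\bigcup_j(V_j)_\rho$. In particular their sum is $1$ on every set in $C(\A)$.

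Let $\Omega_1,\Omega_2\in C(\A)$ and $\epsilon=d_{\A}(\Omega_1,\Omega_2)$. Definition~\ref{class} gives at once the following rule for moving downwards in a chart. If $y\in\Omega_i\cap V_j$, where $i=1$ or $2$, and $y-t\xi_j\in V_j$, then
\begin{equation}
\label{down}
y-t\xi_j\in\Omega_i\ \text{ if } t\ge0,\qquad\quad y-t\xi_j\in\Omega_1\cap\Omega_2\ \text{ if } t\ge\epsilon .
\end{equation}
In the two lemmas below we assume that $\epsilon\le\rho/4$. Then a point of $U_j$ stays in $V_j$ when it is moved by at most $2\epsilon$.

Put $h_j=\epsilon\xi_j$ in the Dirichlet case and $h_j=-\epsilon\xi_j$ in the Neumann case. For a scalar or vector function $f$ on $\Omega_1$, extended by zero to $\R^N$, define
$$
\tau_jf(x)=f(x+h_j),\qquad Tf=\sum_{j=1}^s\psi_j\,\tau_jf .
$$
In expressions such as $\tau_jD^\gamma u$, the derivative is taken in $\Omega_1$ and then extended by zero.

\begin{lem}
\label{translates}
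Let $u\in\V(\Omega_1)$. Then $Tu\in\V(\Omega_2)$, and $D^\gamma\tau_ju=\tau_jD^\gamma u$ in $\Omega_2\cap U_j$ for $|\gamma|\le m$. If $f=D^\gamma u$ with $|\gamma|<m$, then for all $j,k$
\begin{align}
\|\tau_jf-f\|_{\Omega_1\cap U_j}&\le\epsilon\,\|\nabla f\|_{\Omega_1},\label{one}\\
\|\tau_jf-\tau_kf\|_{\Omega_2\cap U_j\cap U_k}&\le2\epsilon\,\|\nabla f\|_{\Omega_1}.\label{two}
\end{align}
\end{lem}

{\bf Proof.} {\it Dirichlet case.} The extension of $u$ by zero is in $W^{m,2}(\R^N)$. Hence derivatives commute with $\tau_j$, and (\ref{one}), (\ref{two}) follow from (\ref{shift}) with $G=\R^N$. If $u\in C_c^\infty(\Omega_1)$ and $x\in{\rm supp}\,(\psi_j\tau_ju)$, then $x\in U_j$ and $x+\epsilon\xi_j\in\Omega_1\cap V_j$, so $x\in\Omega_2$ by (\ref{down}). Thus $T$ maps $C_c^\infty(\Omega_1)$ into $C_c^\infty(\Omega_2)$. Being bounded on $W^{m,2}(\R^N)$, it maps $\V(\Omega_1)$ into $\V(\Omega_2)$.

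{\it Neumann case.} By (\ref{down}), $(\Omega_2\cap U_j)+h_j\subset\Omega_1$. Hence $\tau_ju$ belongs to $W^{m,2}(\Omega_2\cap U_j)$ and has the stated derivatives. Since $\psi_j\in C_c^\infty(U_j)$, we get $Tu\in W^{m,2}(\Omega_2)$. For $x\in\Omega_1\cap U_j$ the segment $[x,x+h_j]$ lies in $\Omega_1$, so (\ref{shift}) gives (\ref{one}). Finally, let $x\in E=\Omega_2\cap U_j\cap U_k$. The two segments
$$
[x+h_j,\ x+h_j+h_k]\qquad\text{and}\qquad[x+h_k,\ x+h_j+h_k]
$$
start in $\Omega_1$, stay in $V_j\cap V_k$, and run in the directions $-\xi_k$ and $-\xi_j$ respectively. By (\ref{down}) they lie in $\Omega_1$. By (\ref{shift}), both $\tau_jf$ and $\tau_kf$ are then within $\epsilon\|\nabla f\|_{\Omega_1}$ of $f(\cdot+h_j+h_k)$ in $L^2(E)$. This proves (\ref{two}). \hfill$\Box$\\

From here on there is no distinction between the two boundary conditions.

\begin{lem}
\label{transfer}
Let $u\in\V(\Omega_1)$ and $\|u\|_{\Omega_1}=1$. Then
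\begin{align}
Q_{\Omega_2}(Tu)&\le Q_{\Omega_1}(u)+c\,\epsilon\,\|u\|_{m,\Omega_1}^2,\label{energy}\\
\|Tu\|_{\Omega_2}&\ge1-c\,\epsilon\,\|u\|_{m,\Omega_1}.\label{mass}
\end{align}
\end{lem}

{\bf Proof.} {\it Step 1: $T$ almost commutes with $\nabla^m$.} Let $F=\nabla^mu$. By the Leibniz rule, $\nabla^mTu=TF+R$ in $\Omega_2$, where
$$
R_\alpha=\sum_{\gamma\le\alpha,\ \gamma\ne\alpha}\binom{\alpha}{\gamma}\sum_{j}(D^{\alpha-\gamma}\psi_j)\,\tau_jD^\gamma u,\qquad|\alpha|=m .
$$
Fix $k$. Since $\sum_jD^{\alpha-\gamma}\psi_j=0$ in $\Omega_2$, we may replace $\tau_j$ by $\tau_j-\tau_k$ in this formula. The $j$th term vanishes outside $U_j$, so (\ref{two}) gives $\|R\|_{\Omega_2\cap U_k}\le c\epsilon\|u\|_{m,\Omega_1}$. The sets $U_k$ cover $\Omega_2$, whence $\|R\|_{\Omega_2}\le c\epsilon\|u\|_{m,\Omega_1}$. Also $\|TF\|_{\Omega_2}\le s\|F\|_{\Omega_1}$. Expanding the quadratic form, we obtain
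\begin{equation}
\label{step1}
Q_{\Omega_2}(Tu)\le\int_{\Omega_2}q(x,TF)\,dx+c\,\epsilon\,\|u\|_{m,\Omega_1}^2 .
\end{equation}

{\it Step 2: the energy.} The functions $\psi_jA_{\alpha\beta}$ are Lipschitz on $V_j$. Hence, for a suitable $c$ and all $x\in\Omega_2$,
$$
\psi_j(x)\,q\bigl(x,F(x+h_j)\bigr)\le p_j(x+h_j),
$$
where $p_j(y)=\psi_j(y)\,q(y,F(y))+c\epsilon|F(y)|^2\ge0$ for $y\in\Omega_1$, and $p_j=0$ elsewhere. (The left-hand side vanishes unless $x\in U_j$, and in that case both $x$ and $x+h_j$ lie in $V_j$.) By the convexity of $q(x,\cdot)$ it follows that $q(x,TF(x))\le\sum_jp_j(x+h_j)$ in $\Omega_2$. Integrating, and using $\sum_j\psi_j=1$ in $\Omega_1$, we find
$$
\int_{\Omega_2}q(x,TF)\,dx\le\sum_j\int_{\Omega_1}p_j\,dy=Q_{\Omega_1}(u)+sc\epsilon\|F\|_{\Omega_1}^2 .
$$
Together with (\ref{step1}) this proves (\ref{energy}).

{\it Step 3: the $L^2$ norm.} By the definition of $d_{\A}$, Lemma~\ref{lines} applies in $\Omega_1$ to $E=(\Omega_1\setminus\Omega_2)\cap V_j$ with $\ell=\epsilon$. Summing over $j$, and recalling that $\|u\|_{\Omega_1}=1$, we get
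$$
\|u\|_{\Omega_1\cap\Omega_2}\ge\|u\|_{\Omega_1\cap\Omega_2}^2=1-\|u\|^2_{\Omega_1\setminus\Omega_2}\ge1-s\epsilon\bigl(\rho^{-1}+2\|\nabla u\|_{\Omega_1}\bigr).
$$
In $\Omega_1$ we have $Tu-u=\sum_j\psi_j(\tau_ju-u)$, so $\|Tu-u\|_{\Omega_1}\le s\epsilon\|\nabla u\|_{\Omega_1}$ by (\ref{one}). Therefore
$$
\|Tu\|_{\Omega_2}\ge\|Tu\|_{\Omega_1\cap\Omega_2}\ge1-s\epsilon\bigl(\rho^{-1}+3\|\nabla u\|_{\Omega_1}\bigr),
$$
which gives (\ref{mass}) because $\|u\|_{m,\Omega_1}\ge1$. \hfill$\Box$

\begin{thm}[Burenkov and Lamberti]
\label{main}
Let $\A$ be an atlas in $\R^N$, $m\in\N$ and $L,\theta>0$. Suppose that the real coefficients $A_{\alpha\beta}=A_{\beta\alpha}$ satisfy (\ref{ell}) and $\|A_{\alpha\beta}\|_{C^{0,1}(\cup_jV_j)}\le L$. Then for every $n\in\N$ there is $c_n>0$, depending only on $n,N,\A,m,L,\theta$, such that both the Dirichlet and the Neumann eigenvalues satisfy
$$
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le c_n\,d_{\A}(\Omega_1,\Omega_2)
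$$
for all $\Omega_1,\Omega_2\in C(\A)$.
\end{thm}

{\bf Proof.} Let $\epsilon=d_{\A}(\Omega_1,\Omega_2)$, and let $\mathcal{L}\subset\V(\Omega_1)$ attain the minimum in (\ref{minmax}). If $u\in\mathcal{L}$ and $\|u\|_{\Omega_1}=1$, then $Q_{\Omega_1}(u)\le\lambda_n[\Omega_1]\le\Lambda_n$ and $\|u\|^2_{m,\Omega_1}\le c(1+\Lambda_n)$ by Lemma~\ref{uniform}. By Lemma~\ref{transfer} there is $B_n\ge1/\rho$, depending only on $n,N,\A,m,L,\theta$, such that for all these $u$
$$
Q_{\Omega_2}(Tu)\le\lambda_n[\Omega_1]+B_n\epsilon,\qquad\|Tu\|_{\Omega_2}\ge1-B_n\epsilon ,
$$
provided that $B_n\epsilon\le1/4$. In that case $T\mathcal{L}$ is an $n$-dimensional subspace of $\V(\Omega_2)$ and $(1-B_n\epsilon)^{-2}\le1+4B_n\epsilon\le2$. So (\ref{minmax}) gives
$$
\lambda_n[\Omega_2]\le\frac{\lambda_n[\Omega_1]+B_n\epsilon}{(1-B_n\epsilon)^2}\le\lambda_n[\Omega_1]+c_n\epsilon,\qquad c_n=(4\Lambda_n+2)B_n .
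$$
If $B_n\epsilon>1/4$, then $\lambda_n[\Omega_2]\le\Lambda_n\le c_n\epsilon$. Thus $\lambda_n[\Omega_2]-\lambda_n[\Omega_1]\le c_n\epsilon$ in both cases, and it remains to exchange $\Omega_1$ and $\Omega_2$. \hfill$\Box$

\section{Estimates via the lower Hausdorff-Pompeiu deviation}
\label{sec5}

We finish by deducing \cite[Theorem 7.16]{bl}, using the same shrinking of the atlas as in that paper. Let $\omega:[0,\infty[\,\to[0,\infty[$ be continuous and non-decreasing, with $\omega(0)=0$ and $\omega(t)\ge\kappa t$ on $[0,1]$ for some $\kappa>0$. For $M>0$, the class $C_M^{\omega(\cdot)}(\A)$ consists of the sets in $C(\A)$ for which $|g_j(\bar x)-g_j(\bar y)|\le M\omega(|\bar x-\bar y|)$ in every chart. The lower Hausdorff-Pompeiu deviation of two sets is
$$
d_{\mathcal{HP}}(X,Y)=\min\Bigl\{\sup_{x\in X}d(x,Y),\ \sup_{y\in Y}d(y,X)\Bigr\}.
$$

\begin{corol}
\label{hp}
Under the hypotheses of Theorem~\ref{main}, let $\Omega_1,\Omega_2\in C_M^{\omega(\cdot)}(\A)$ and $\delta=d_{\mathcal{HP}}(\partial\Omega_1,\partial\Omega_2)<\min\{1,\rho/2\}$. Then, for both boundary conditions,
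$$
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le c_n\,\omega(\delta),
$$
where $c_n$ depends only on $n,N,\A,m,L,\theta,M,\omega$.
\end{corol}

{\bf Proof.} Replacing $\rho$ by $\rho/2$ and $V_j$ by $U_j$ gives an atlas $\tilde\A$ with $C(\A)\subset C(\tilde\A)$. We may assume that $\delta=\sup_{x\in\partial\Omega_1}d(x,\partial\Omega_2)$. Work in the coordinates of a chart with $j\le s'$, and let $\bar x$ lie in the base of $U_j$. The point $(\bar x,g_{1j}(\bar x))$ belongs to $\partial\Omega_1\cap U_j$, so there is a point of $\partial\Omega_2$ within distance $\delta$ of it. That point lies in $V_j$, and hence has the form $(\bar y,g_{2j}(\bar y))$. Consequently
$$
|g_{1j}(\bar x)-g_{2j}(\bar x)|\le|g_{1j}(\bar x)-g_{2j}(\bar y)|+|g_{2j}(\bar y)-g_{2j}(\bar x)|\le\delta+M\omega(\delta).
$$
Thus $d_{\tilde\A}(\Omega_1,\Omega_2)\le(\kappa^{-1}+M)\,\omega(\delta)$, and Theorem~\ref{main} for the atlas $\tilde\A$ completes the proof. \hfill$\Box$

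\begin{thebibliography}{9}

\bibitem{af} R.A. Adams and J.J.F. Fournier, {\it Sobolev spaces}, 2nd ed., Academic Press, Amsterdam, 2003.

\bibitem{bu} V.I. Burenkov, {\it Sobolev spaces on domains}, B.G. Teubner, Stuttgart, 1998.

\bibitem{bd} V.I. Burenkov and E.B. Davies, Spectral stability of the Neumann Laplacian, {\it J. Differential Equations} {\bf 186} (2002), 485--508.

\bibitem{bl07} V.I. Burenkov and P.D. Lamberti, Spectral stability of general non-negative self-adjoint operators with applications to Neumann-type operators, {\it J. Differential Equations} {\bf 233} (2007), 345--379.

\bibitem{bl} V.I. Burenkov and P.D. Lamberti, Spectral stability of higher order uniformly elliptic operators, in {\it Sobolev spaces in mathematics II}, Int. Math. Ser. (N.Y.) {\bf 9}, Springer, New York, 2009, 69--102. Statements are numbered as in arXiv:1204.2848.

\bibitem{da} E.B. Davies, {\it Spectral theory and differential operators}, Cambridge University Press, Cambridge, 1995.

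\bibitem{sa} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, {\it J. Funct. Anal.} {\bf 152} (1998), 176--201.

\bibitem{ss} G. Savar\'e and G. Schimperna, Domain perturbations and estimates for the solutions of second order elliptic equations, {\it J. Math. Pures Appl.} {\bf 81} (2002), 1071--1112.

\bibitem{st} A.M. Stepin and I.V. Tsylin, Spectral boundary value problems for Laplace--Beltrami operator: moduli of continuity of eigenvalues under domain deformation, arXiv:1605.03614 (2016).

\end{thebibliography}

\end{document}
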